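\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks

\newtheorem{teo}{Theorem}
\newtheorem{lema}{Lemma}
\newtheorem{propo}{Proposition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[Time means of waves]
{Time means of waves and Stein's maximal operator at the critical Bessel parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B25 (primary), 35L05, 42B15 (secondary)}
\keywords{Bessel operator, Euler--Poisson--Darboux equation, wave equation, maximal operator, Perron tree}

\begin{abstract}
Stein's $L^2$ inequality for the quadratic time means of solutions of the Euler--Poisson--Darboux equation holds for every positive Bessel parameter. We study the endpoint, which is the wave equation. In every dimension $n\ge2$ we construct continuous square integrable data whose wave has no finite approximate limit as $t\to0$ at almost every point. In the plane we find the exact condition for convergence: it holds for all data with $\int|\hat f(\xi)|^2w(|\xi|)\,d\xi<\infty$ if and only if $w(r)\gtrsim(\log r)^{1/2}$.
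\end{abstract}

\maketitle

\section{Introduction}

The Bessel operator
$$
\Delta_\lambda=-\frac{d^2}{dt^2}-\frac{2\lambda}{t}\frac{d}{dt}
$$
enters Euclidean harmonic analysis in two ways. Acting in a space variable, it is the radial Laplacian in dimension $2\lambda+1$. This is the setting of Muckenhoupt and Stein \cite{MS}, in which Betancor, Harboure, Nowak and Viviani \cite{BHNV} determined the power-weighted strong, weak and restricted weak type behavior of the basic operators. Acting in the time variable, it gives the Euler--Poisson--Darboux problem
\begin{equation}\label{EPD}
u_{tt}+\frac{2\lambda}{t}u_t=\Delta_xu,\qquad u(\cdot,0)=f,\quad u_t(\cdot,0)=0,
\end{equation}
whose solutions are the generalized spherical means of $f$ on $\R^n$. For $\lambda=0$ this is the wave equation.

Stein's proof of the spherical maximal theorem \cite{St} starts from the fact that the maximal quadratic time mean of $u$ is bounded on $L^2(\R^n)$ for every $\lambda>0$. He passes to the supremum in $t$ by fractional integration, at the cost of raising $\lambda$ by more than $1/2$. The endpoints of this second step have been studied at length, see the survey \cite{Ro}. In particular, Bourgain \cite{Bo} proved the restricted weak type bound for spherical means when $n\ge3$, Seeger, Tao and Wright \cite{STW} disproved it for $n=2$, and sharp results for radial data are found in \cite{CNR,NRS}. For the wave equation, almost everywhere convergence to the data holds in $H^s$ only when $s>1/2$, cf.\ \cite{RV}.

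The present paper concerns the endpoint $\lambda=0$ of the first step. The question is whether a wave with square integrable data attains them almost everywhere in the mean:
\begin{equation}\label{conv}
\lim_{T\to0^+}\frac1T\int_0^T|u(x,t)-f(x)|^2\,dt=0\qquad\text{for a.e. }x.
\end{equation}
On the line this is Lebesgue's differentiation theorem, by d'Alembert's formula. In any dimension, Plancherel's theorem gives \eqref{conv} when $\int|\hat f|^2\log(2+|\xi|)\,d\xi<\infty$. We know of no earlier result that improves this condition or shows that some condition is needed.

We prove that \eqref{conv} fails for every $n\ge2$, even for continuous data and even if it is weakened to approximate convergence. The weight $(\log|\xi|)^{1-1/n}$ is necessary. For $n=2$ we prove that this weight is also sufficient, which settles the planar problem including its endpoint. As a consequence, the weak type $(2,2)$ norm of Stein's operator in the plane has exact order $\lambda^{-1/4}$ as $\lambda\to0$. For $n\ge3$ we do not close the gap between $(\log|\xi|)^{1-1/n}$ and $\log|\xi|$.

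The counterexample uses Perron trees in the arithmetic form of Keich \cite{Ke}, and converts tubes into wave packets as in Fefferman's work \cite{F1}. One tree is not enough, because the mean at any single scale $T$ is a contraction on $L^2$. We therefore nest many trees at random, so that those acting at short times do not disturb those acting at long times.

The positive result uses Fefferman's biorthogonality \cite{F2} and the local inequality for equally spaced frequencies due to Carleson, C\'ordoba and Rubio de Francia, see \cite{RdF}. Removing heavy tubes and then estimating a square function frequency by frequency is an idea we take from the high-low method of Guth, Maldague and Wang \cite{GMW}. The main new point is a telescoping argument across time scales that survives the removal of tubes. It shows that all scales together cost only one logarithm. A related $L^4$ inequality for dyadic pieces of the disc multiplier was recently proved by Carbery and Seeger \cite{CS}. We also mention the recent counterexamples \cite{X1,X2} to weak type $(1,1)$ bounds for lacunary spherical and rough maximal operators, which are not used here.

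Section \ref{sec:prel} contains the statements. Divergence is established in Section \ref{sec:div} and the planar maximal inequality in Section \ref{sec:weak}. In Section \ref{sec:bessel} we return to $\lambda>0$.

\section{Preliminaries and statement of results}\label{sec:prel}

For $\lambda\ge0$ let
$$
\varphi^\lambda(r)=\Gamma(\lambda+1/2)\,(r/2)^{1/2-\lambda}J_{\lambda-1/2}(r),\qquad U_t^\lambda=\varphi^\lambda(t|D|).
$$
Then $u=U^\lambda_tf$ solves \eqref{EPD}, and $U_t:=U^0_t=\cos(t|D|)$. For $f\in L^2$ we always take a version that is jointly measurable in $(x,t)$. Put
\begin{align*}
\M^\lambda f(x)&=\sup_{T>0}\Big(\frac1T\int_0^T|U^\lambda_tf(x)|^2dt\Big)^{1/2},\\
\M f(x)&=\sup_{0<T\le1}\Big(\frac1T\int_0^T|U_tf(x)|^2dt\Big)^{1/2}.
\end{align*}
A \emph{weight} is a nondecreasing function $w:[0,\infty)\to[1,\infty)$. The space $H_w(\R^n)$ is defined by the norm $\|f\|_w^2=\int|\hat f(\xi)|^2w(|\xi|)\,d\xi$.

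\begin{teo}\label{tdiv}
Let $n\ge2$, and let $w$ be a weight such that
$$\liminf_{r\to\infty}\frac{w(r)}{(\log r)^{1-1/n}}=0.$$
There are $c>0$ and a continuous $f\in H_w(\R^n)$, vanishing at infinity, such that for a.e.\ $x\in\R^n$ and every $A>0$
$$
\limsup_{T\to0^+}\frac1T\,\big|\{0<t<T:|U_tf(x)|>A\}\big|\ge c.
$$
Moreover, $\M$ is not of restricted weak type $(p,p)$ for any $1<p<\infty$.
\end{teo}

\begin{teo}\label{tweak}
For $f\in L^2(\R^2)$ and $\alpha>0$,
$$
|\{x\in\R^2:\M f(x)>\alpha\}|\le\frac C{\alpha^2}\int_{\R^2}|\hat f(\xi)|^2\big(\log(2+|\xi|)\big)^{1/2}d\xi.
$$
The same holds if $U_t$ is replaced by $e^{\pm it|D|}$ in the definition of $\M$.
\end{teo}

Together these theorems give a complete answer in the plane.

\begin{teo}\label{tchar}
For a weight $w$ the following are equivalent:
\begin{itemize}
\item[(a)] $\liminf_{r\to\infty}w(r)(\log r)^{-1/2}>0$;
\item[(b)] $\M$ is bounded from $H_w(\R^2)$ to $L^{2,\infty}(\R^2)$;
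\item[(c)] \eqref{conv} holds with $u=U_tf$ for every $f\in H_w(\R^2)$;
\item[(d)] for every $f\in H_w(\R^2)$ and a.e.\ $x$, the approximate limit of $U_tf(x)$ as $t\to0^+$ is $f(x)$.
\end{itemize}
\end{teo}

Indeed, (a) implies (b) by Theorem \ref{tweak}. Next, (b) implies (c) because the functions with $\hat f\in C_c^\infty$ are dense, and (c) implies (d) by Chebyshev's inequality. Finally, (d) implies (a) by Theorem \ref{tdiv}.

Stein's argument bounds the $L^2$ norm of $\M^\lambda$ by $C\lambda^{-1/2}$ for small $\lambda$. The weak type norm behaves differently.

\begin{teo}\label{tbes}
For $0<\lambda\le1/2$,
$$
\|\M^\lambda\|_{L^2(\R^2)\to L^{2,\infty}(\R^2)}\simeq\lambda^{-1/4}.
$$
On $\R^n$, $n\ge2$, this norm is at least $c_n\lambda^{-(n-1)/2n}$.
\end{teo}

We collect three standard tools. Let $M$ be the Hardy--Littlewood maximal operator, and fix a radial $\Psi\in C_c^\infty$ with $\Psi=1$ for $|\xi|\le1$ and $\Psi=0$ for $|\xi|\ge2$. For $|t|\lesssim T$ the kernel of $e^{it|D|}\Psi(TD)$ is $O(T^{-n}(1+|x|/T)^{-n-1})$, so
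\begin{equation}\label{low}
|e^{it|D|}\Psi(TD)f|\lesssim Mf.
\end{equation}
The Paley--Zygmund inequality says that a random variable $X\ge0$ satisfies
$$\mathbb P(X\ge\E X/2)\ge(\E X)^2/(4\E X^2).$$
The third tool is a weighted form of Plancherel's inequality.

\begin{lema}\label{lort}
Let $\rho>0$, and let $a=(a_\sigma)$ be a family of multipliers on $\R^2$ with $\|\partial^\mu a(\xi)\|_{\ell^2}\lesssim\rho^{|\mu|}$ for $|\mu|\le22$. If $0<W(x)\lesssim(1+|x-y|/\rho)^{20}W(y)$ for all $x,y$, then
$$
\sum_\sigma\|a_\sigma(D)F\|^2_{L^2(W)}\lesssim\|F\|^2_{L^2(W)}.
$$
\end{lema}

\begin{proof}
Split the $\ell^2$-valued kernel smoothly into dyadic pieces, supported in $|x|\lesssim2^l\rho$, $l\ge0$. By the smoothness of $a$, the $l$th piece has norm $O(2^{-22l})$ from $L^2$ to $L^2(\ell^2)$. On discs of radius $O(2^l\rho)$ the function $W$ is constant up to a factor $O(2^{20l})$. Hence the weighted norms of the pieces are summable.
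\end{proof}

The \emph{spectrum} of a function is the support of its Fourier transform. The constants $c,C$, and those implied by $\lesssim$ and $\simeq$, depend only on the dimension, on fixed cutoff functions and on the decay exponents involved.

\section{Divergence of the time means}\label{sec:div}

In this section $d=n-1\ge1$, we write $x=(y,s)\in\R^d\times\R$, and $Q=[0,1]^n$. Distances in $\R^d$ are measured in the maximum norm. For a large even integer $K$ put
$$
\delta=2^{-K},\qquad\tau=\delta^2,\qquad L=K^d.
$$
For $e\in\{0,1\}^K$ consider the line
$$
\ell_e(s)=\frac14+\frac12\sum_{j=1}^Ke_j2^{-j}(s_j-s),\qquad s_j=1-\frac j{4K}.
$$
For $\mathbf e=(e^1,\dots,e^d)$ let $\ell_{\mathbf e}=(\ell_{e^1},\dots,\ell_{e^d})$ and $v_{\mathbf e}=\ell_{\mathbf e}'$. Then $|v_{\mathbf e}|\le1/2$, and $\ell_{\mathbf e}(s)\in[1/8,3/4]^d$ for $0\le s\le1$. We need the following familiar properties of this Perron tree.

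\begin{lema}\label{lperron}
For $0\le s\le1/4$ the points $\ell_{\mathbf e}(s)$ are $\delta/4$-separated. If $c>0$ is small enough, the sets
\begin{align*}
H^*&=\{(y,s):7/8\le s\le1,\ |y-\ell_{\mathbf e}(s)|\le\delta\text{ for some }\mathbf e\},\\
H&=\{(y,s):7/8<s<1,\ |y-\ell_{\mathbf e}(s)|\le\delta/20\text{ for at least $cL$ indices }\mathbf e\}
\end{align*}
satisfy $|H^*|\lesssim1/L\lesssim|H|$.
\end{lema}

\begin{proof}
Let $s\le1/4$. The numbers $s_j-s\ge1/2$ decrease in $j$. If $e$ and $e'$ first differ at $j$, it follows that $|\ell_e(s)-\ell_{e'}(s)|\ge\frac12(s_j-s)\delta\ge\delta/4$.

Let $7/8\le s\le1$, and choose $j\le K/2$ with $|s-s_j|\le1/4K$. The terms of index at least $j$ contribute at most $2^{-j}/2K$ to $\ell_e(s)$ in absolute value. So the $\delta$-neighborhood of $\{\ell_e(s)\}_e$ has length at most $2^{j-1}(2^{-j}/K+2\delta)\lesssim1/K$.

For $y\in\R$ let $\nu(y,s)=\#\{e:|y-\ell_e(s)|\le\delta/20\}$. Then $\int\nu\,dy=1/10$. Since the slopes are $\delta/2$-separated,
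$$
\int_0^1\!\!\int\nu^2\,dy\,ds\lesssim\sum_{e,e'}\frac{\delta^2}{\delta+|\ell_e'-\ell_{e'}'|}\lesssim K.
$$
Thus $\int\nu^2dy\lesssim K$ for at least half of the $s\in[7/8,1]$. By the support bound, the set $\{y:\nu\ge cK\}$ carries at least half of $\int\nu\,dy$. For such $s$ it therefore has length $\gtrsim1/K$. Taking $d$-fold products finishes the proof.
\end{proof}

A \emph{pattern} is a finite family of triples $(P,a_P,V_P)$. Here the $P\subset Q$ are parallelepipeds with disjoint interiors, the $a_P$ are smooth functions supported in the interior of $P$ with $0\le a_P\le1$, and the $V_P\in\R^d$ satisfy $|V_P|\le1$. Its \emph{intensity} is
$$
I(x,t)=\sum_Pa_P\big(x-t(V_P,1)\big)^2.
$$
We also write $J(z,u,t)=\sum_Pa_P(z-tV_P,u)^2$, so that $I((y,s),t)=J(y,s-t,t)$.

We define random patterns of depth $l=0,1,\dots,L$. Let $\omega$ be uniformly distributed in $[-\delta/100,\delta/100]^d$. The pattern of depth $0$ is the single triple $(Q,a,\omega)$, where $a$ is fixed and $\int a^2\ge1/2$.

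To pass from depth $l$ to depth $l+1$, divide $Q$ into \emph{regions} $R$. These are the disjoint strips
$$
R_{\mathbf e}=\{(y,s):0\le s\le1/4,\ |y-\ell_{\mathbf e}(s)|<\delta/8\},
$$
with $v_R=v_{\mathbf e}$, and the rest of $Q$, with $v_R=0$. For $(m,q)\in\Z^d\times\Z$ and $v\in\R^d$ let
$$
A^v_{m,q}(y,s)=\big(\tau^2(m+y)+\tau sv,\ \tau(q+s)\big).
$$
For fixed $v$ the sets $A^v_{m,q}(Q)$ tile $\R^n$. Call $(R,m,q)$ a \emph{cell} if $A^v_{m,q}(Q)\subset R$, up to a null set, for all $|v|\le1$. Take a copy $\omega_R$ of $\omega$ for each region and a copy of the depth $l$ pattern for each cell, all independent. With $v=v_R+\omega_R$ and $A=A^v_{m,q}$, replace each triple of the copy belonging to $(R,m,q)$ by
$$
\big(A(P),\ a_P\circ A^{-1},\ v+\tau V_P\big).
$$
These triples form the pattern of depth $l+1$. We also refer to $A(Q)$ as a cell.

A point of $R$ whose distance in $y$ from the lateral boundary of $R$ exceeds $4\tau$ lies in a cell. Hence the cells cover $Q$ up to measure $O(2^K\tau)=O(\delta)$. The mass $m_l(u)=\E\int J(z,u,0)\,dz$ at depth $l\le L$ therefore satisfies
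\begin{equation}\label{mass}
m_l(u)\le1,\qquad\int_0^1m_l(u)\,du\ge\tfrac12(1-C\delta)^L\ge\tfrac14.
\end{equation}
At depth $l+1$ we have $J=\sum_RJ_R$ with independent summands. If $u=\tau(q+u')$, $0\le u'<1$, then
\begin{equation}\label{rec}
J_R(z,u,t)=\sum_mJ^{R,m,q}\Big(\frac{z-(t+\tau u')(v_R+\omega_R)}{\tau^2}-m,\ u',\ \frac t\tau\Big).
\end{equation}
The sum runs over the cells, and $J^{R,m,q}$ refers to the corresponding copy.

\begin{lema}\label{lmom}
At depth $l$, for $t\ge1/2\tau$,
\begin{gather}
\tfrac12m_l(u)\le\sum_{m\in\Z^d}\E J(z-m,u,t)\le2,\label{m1}\\
\E J(z,u,t)^2\le(4l+1)\,\E J(z,u,t).\label{m2}
\end{gather}
At depth $l+1$, for $t\ge1/2$ and every region $R$,
\begin{equation}\label{m3}
\E J_R(z,u,t)^2\le(4l+3)\,\E J_R(z,u,t).
\end{equation}
\end{lema}

\begin{proof}
By \eqref{rec}, $J_R(\cdot,u,t)$ is a function independent of $\omega_R$, translated by $(t+\tau u')\omega_R$. If $t\ge1/2\tau$, this vector is uniform in a cube of side at least $1/100\delta$. Its law modulo $\Z^d$ then has density between $1/2$ and $2$. Summing over $R$ gives \eqref{m1}, and the same argument applies at depth $0$.

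At depth $0$ we have $J\le1$, so \eqref{m2} holds. Assume it at depth $l$. Given $\omega_R$, the terms of \eqref{rec} are independent, and for $t\ge1/2$ their expectations add up to at most $2$ by \eqref{m1}. This proves \eqref{m3}. For $t\ge1/2\tau$ we then obtain
$$\E J^2\le(\E J)^2+\sum_R\E J_R^2\le(4l+5)\,\E J$$
at depth $l+1$.
\end{proof}

The next lemma says that each level adds a set of measure about $1/L$ on which the intensity is of order at least $L$.

\begin{lema}\label{lpat}
There are $c_0,c_1>0$ and a pattern of depth $L$ for which the set $G$ of all $x\in Q$ such that
\begin{equation}\label{good}
|\{0<t<T:I(x,t)\ge c_0L\}|\ge c_1T\quad\text{for some }T\in\{1,\tau,\dots,\tau^L\}
\end{equation}
has measure $|G|\gtrsim1$.
\end{lema}

\begin{proof}
Define $G_l$ in the same way for the random pattern of depth $l$, with $T\in\{1,\dots,\tau^l\}$. Consider depth $l+1\le L$ and fix $x=(y,s)\in H$. By \eqref{mass}, the numbers $u=\tau(q+u')\in(0,1/4)$ with $m_l(u')\ge1/8$ form a set of measure at least $1/32$. Fix such a $u$ and put $t=s-u\in(1/2,1)$.

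Suppose that $|y-\ell_{\mathbf e}(s)|\le\delta/20$. For $|V|\le1$ the point $y-t(v_{\mathbf e}+\omega_{R_{\mathbf e}}+\tau V)$ is within $\delta/20+\delta/100+\tau$ of $\ell_{\mathbf e}(u)$. So every $m\in\Z^d$ that could give a nonzero term in \eqref{rec}, with $R=R_{\mathbf e}$ and $z=y$, does correspond to a cell. Thus \eqref{m1} gives $\E J_{R_{\mathbf e}}(y,u,t)\ge1/16$.

Let $X\le I(x,t)$ be the sum of $J_{R_{\mathbf e}}(y,u,t)$ over these $\mathbf e$. Then $\E X\gtrsim L$, and by \eqref{m3}
$$
\E X^2\le(\E X)^2+(4L+3)\E X\lesssim(\E X)^2.
$$
Apply the Paley--Zygmund inequality and integrate in $u$. For suitable $c_0,c_1$, independent of $l$ and $K$, the expected measure of $\{0<t<1:I(x,t)\ge c_0L\}$ is at least $2c_1$. Hence $\mathbb P(x\in G_{l+1})\ge c_1$ for every $x\in H$.

If $A$ is the map of a cell and $I'$ is the intensity of its copy, then $I(Ax,\tau t)\ge I'(x,t)$. So $G_{l+1}$ contains the image under $A$ of the set $G_l$ of that copy. The cells that meet $H$ lie in $H^*$. Using the other cells together with $H$, we get
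$$
\E|G_{l+1}|\ge(1-C\delta-|H^*|)\,\E|G_l|+c_1|H|\ge\Big(1-\frac CL\Big)\E|G_l|+\frac cL.
$$
After $L$ steps, $\E|G_L|\gtrsim1$.
\end{proof}

We now turn the pattern into a wave. Put $N=\tau^{-10L}$. Then $\log N\simeq K^n$, and so
\begin{equation}\label{LN}
L\simeq(\log N)^{1-1/n}.
\end{equation}

\begin{propo}\label{pwave}
Let $\phi\in\R$. There are a Schwartz function $f$ with spectrum in $\{N/3\le|\xi|\le3N\}$ and $\|f\|_1+\|f\|_\infty\le C$, and a set $E\subset Q$ with $|E|\ge c$, having the following property. For each $x\in E$ there is $T\in[N^{-1/10},1]$ such that
$$
\big|\{0<t<T:|\cos(t|D|+\phi)f(x)|\ge c\sqrt L\}\big|\ge cT.
$$
\end{propo}

\begin{proof}
Put $\varepsilon=\tau^{2L}$, so that $N=\varepsilon^{-5}$. In the pattern of Lemma \ref{lpat}, each $a_P$ is obtained from $a$ by an affine map with linear part $(y,s)\mapsto(\tau^{2L}y+\tau^LsV,\tau^Ls)$, $|V|\le1$. Squeeze the pattern by $(y,s)\mapsto(\varepsilon y,s)$, multiply the velocities by $\varepsilon$, and fill $Q$ with $\varepsilon^{-d}$ translates. The new pattern, for which we keep the same notation, still satisfies \eqref{good} on a set $G$ with $|G|\gtrsim1$. Moreover,
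$$
|V_P|\le\varepsilon,\qquad|\partial_sa_P|\lesssim\varepsilon^{-1},\qquad|\nabla_ya_P|\lesssim\varepsilon^{-2},\qquad|\nabla^2a_P|\lesssim\varepsilon^{-4}.
$$

Let $\theta_P$ be the Euclidean unit vector in the direction of $(V_P,1)$. Then $\theta_P-(V_P,1)=(O(\varepsilon^3),O(\varepsilon^2))$. Take a smooth $\chi$, supported in $\{1/3\le|\xi|\le3\}$ and equal to $1$ near the unit sphere, and put
$$
f_P=\chi(D/N)\big(a_Pe^{iN\theta_P\cdot x}\big),\qquad f=\sum_P\pm f_P,
$$
with independent random signs. The required spectrum and norm bounds hold for every choice of signs. Since $0\le|N\theta_P+\zeta|-N-\theta_P\cdot\zeta\le|\zeta|^2/2N$, Plancherel's theorem and the derivative bounds give
$$
\big\|e^{-it|D|}f_P-e^{iN(\theta_P\cdot x-t)}a_P\big(x-t(V_P,1)\big)\big\|_2\lesssim\varepsilon|P|^{1/2},\qquad|t|\le1.
$$
Therefore $\cos(t|D|+\phi)f=u+\mathcal R$, where $\E\|\mathcal R(\cdot,t)\|_2^2\lesssim\varepsilon^2$ and
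$$
u=\frac12\sum_P\pm e^{iN\theta_P\cdot x}\Big(e^{-i(Nt+\phi)}a_P\big(x-t(V_P,1)\big)+e^{i(Nt+\phi)}a_P\big(x+t(V_P,1)\big)\Big).
$$
If both terms in a bracket are nonzero, then $x$ is interior to $P$ by convexity. This happens for at most one $P$, so $\E|u|^2\ge(I-1)/4$. By the inequalities of Khintchine and Paley--Zygmund, $|u(x,t)|\gtrsim\sqrt L$ with probability $\gtrsim1$ whenever $I(x,t)\ge c_0L$.

For $x\in G$ let $T(x)\ge\tau^L=N^{-1/10}$ be the largest $T$ in \eqref{good}. Let $\mu$ be the measure $T(x)^{-1}dt\,dx$ on $\{x\in G,\ 0<t<T(x)\}$. We have shown that $\E\,\mu\{|u|\ge2c\sqrt L\}\gtrsim1$ for some $c>0$, whereas $\E\,\mu\{|\mathcal R|\ge1\}\lesssim\varepsilon^2\tau^{-L}$. So, for some choice of signs, $\mu\{|u+\mathcal R|\ge c\sqrt L\}\gtrsim1$. Each fiber of $\mu$ has mass $1$, and the proposition follows.
\end{proof}

\subsection*{Proof of Theorem \ref{tdiv}}
The functions of Proposition \ref{pwave}, with $\phi=0$, are uniformly bounded in $L^{p,1}$, while $\M f\gtrsim\sqrt L$ on $E$. This excludes restricted weak type.

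We choose such functions $f_k$ inductively, with parameters $L_k$, increasing $N_k$, and sets $E_k$. Let $N_0=1$. At the $k$th step take a large number $r_k$ and the largest even $K$ for which $3N_k\le r_k$. Put
$$b_k=2^{-k}N_{k-1}^{-1}w(r_k)^{-1/2}.$$
By \eqref{LN}, $L_k\simeq(\log r_k)^{1-1/n}$. The hypothesis on $w$ thus allows us to arrange that
\begin{equation}\label{big}
c\,b_k\sqrt{L_k}\ge k+1+\sum_{j<k}b_j\|\hat f_j\|_1,
\end{equation}
where $c$ is the constant in Proposition \ref{pwave}.

Let $z_k$ be independent and uniformly distributed in $[-k^{1/n},k^{1/n}]^n$. For each $x$ and all large $k$ we have $\mathbb P(x\in z_k+E_k)\gtrsim1/k$. By the Borel--Cantelli lemma and Fubini's theorem we can fix the $z_k$ so that a.e.\ $x$ belongs to infinitely many of the sets $z_k+E_k$. The series $f=\sum_kb_kf_k(\cdot-z_k)$ converges uniformly and in $H_w$. Its tails $h_k=\sum_{j>k}b_jf_j(\cdot-z_j)$ satisfy $\|h_k\|_2\lesssim2^{-k}N_k^{-1}$. Hence
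\begin{equation}\label{tails}
N_k\int_0^1|U_th_k(x)|^2dt\longrightarrow0\qquad\text{for a.e. }x.
\end{equation}

By \eqref{big} and \eqref{tails}, for a.e.\ $x$ there are infinitely many $k$ for which some $T_k\le1$ satisfies
$$|\{0<t<T_k:|U_tf(x)|\ge k\}|\ge cT_k/2.$$
Since $\int_0^1|U_tf(x)|^2dt<\infty$ a.e., these $T_k$ tend to $0$. \qed

\section{The maximal operator in the plane}\label{sec:weak}

Let $\vartheta(\xi)$ denote the polar angle of $\xi$, and let $e_\vartheta=(\cos\vartheta,\sin\vartheta)$. By \eqref{low}, a finite partition into sectors, rotations and a limiting argument, it is enough to prove Theorem \ref{tweak} when $\hat f\in C_c^\infty$ is supported in $\{|\xi|\ge2,\ |\vartheta|\le1/20\}$. For $k\ge1$ put
$$
f_k=\big(\Psi(2^{-k}D)-\Psi(2^{1-k}D)\big)f,\qquad\mathcal E=\sum_k\sqrt k\,\|f_k\|_2^2,
$$
and for integers $p\ge0$ let
$$
\mathcal Q_pF=2^p\int_{|t|\le2^{-p}}|e^{it|D|}F|^2dt.
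$$
Fix $h>0$. We must show that
\begin{equation}\label{goal}
|\{\sup_p\mathcal Q_pf>Ch\}|\lesssim\mathcal E/h.
\end{equation}

Let $\gamma_k(\xi)=\gamma(2^{-k}\xi)$. Here $0\le\gamma\le1$ is smooth, equals $1$ on $\{1/2\le|\xi|\le2,\ |\vartheta|\le1/20\}$, and is supported in $\{1/4\le|\xi|\le4,\ |\vartheta|\le1/10\}$. Thus $\gamma_k(D)f_k=f_k$. Fix a real smooth $\chi$, equal to $1$ on $[-100,100]$ and supported in $[-200,200]$. For $j\ge0$, $\sigma\in\Theta_j:=2^{-j}\Z\cap[-1,1]$ and a sequence $g=(g_k)_{k\ge1}$ in $L^2$, write
$$
\chi_{j,\sigma}(\xi)=\chi\big(2^j(\vartheta(\xi)-\sigma)\big),\qquad g_{k,j,\sigma}=\chi_{j,\sigma}(D)\gamma_k(D)g_k.
$$

To the \emph{type} $(p,j,\sigma)$ we attach the linear map
$$
A\zeta=A_{p,j,\sigma}\zeta=2^{-p}\big(\zeta\cdot e_\sigma,\ 2^{-j}\zeta\cdot e_\sigma^\perp\big).
$$
The \emph{tubes} of this type are the rectangles $B=A^{\mathsf T}(m+[-1,1]^2)$, $m\in\Z^2$. They have length about $2^{-p}$ and width about $2^{-p-j}$, and we call $p$ their \emph{scale}. The type is regarded as part of the data of $B$. We denote by $\mu B$ the concentric dilate, and put
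$$W_B(x)=(1+|A^{-\mathsf T}x-m|)^{-10}.$$
An index $k$ is \emph{admissible} for $B$ if $k\ge2j+p$. In that case the kernel of $\chi_{j,\sigma}(D)\gamma_k(D)$ decays rapidly off a $2^{-k}\times2^{j-k}$ rectangle, which is no larger than $B$ in either direction.

Fix a real Schwartz function $\phi\ge1$ on $[-1,1]^2$ with spectrum in $|\zeta|\le1/100$. Choose $\psi\in C_c^\infty((-1,1)^2)$, $0\le\psi\le1$, such that the integer translates of $\psi\phi$ add up to $1$. Let $\psi_B,\phi_B$ be these functions transported to $B$. Let $P_{k,j,\sigma}$ be the Fourier projection onto the $2^{k-j}/100$-neighborhood $\Sigma_{k,j,\sigma}$ of $\supp(\chi_{j,\sigma}\gamma_k)$. If $F$ has spectrum in $\Sigma_{k,j,\sigma}$, the decay of $\hat\psi_B$ and Young's inequality give, for $r\ge1$, admissible $k$ and any exponent $S$,
\begin{equation}\label{ftail}
\|\widehat{\psi_BF}\|_{L^2(\operatorname{dist}(\xi,\Sigma_{k,j,\sigma})\ge r2^{k-j})}\lesssim(r\,2^{k-2j-p})^{-S}\|F\|_2.
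\end{equation}

\subsection*{Removal of heavy tubes}
Given $g$ and a tube $B$ of type $(p,j,\sigma)$, put $F_k=P_{k,j,\sigma}(\psi_Bg_k)$ for admissible $k$, and $F_k=0$ otherwise. Call $B$ \emph{heavy} if
\begin{equation}\label{heavy}
\sum_k\sqrt k\,\|F_k\|_2^2>h|B|.
\end{equation}
A \emph{step} at a heavy tube replaces each $g_k$ by $g_k-\psi_BF_k$. Since $\langle g_k,\psi_BF_k\rangle=\|F_k\|_2^2$, it lowers $\|g_k\|^2_2$ by at least $\|F_k\|_2^2$.

Start with $g=(f_k)$ and perform steps at scale $0$ until no tube of that scale is heavy. Call the result $g^0$. Continue at scale $1$ to get $g^1$, and so on. Only finitely many $f_k$ are nonzero, so only finitely many types occur, and by \eqref{heavy} the process terminates.

Let $\nu_B$ be the number of steps performed at $B$. Let $F_{B,k}$ and $e_{B,k}$ be the sums of $F_k$ and of $\|F_k\|_2^2$ over those steps. Then $\|g^p_k\|_2\le\|f_k\|_2$, and
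\begin{equation}\label{energy}
\|F_{B,k}\|_2^2\le\nu_Be_{B,k},\qquad h\sum_B\nu_B|B|\le\sum_{B,k}\sqrt k\,e_{B,k}\le\mathcal E.
\end{equation}
For a large constant $C_1$ let $\Omega=\bigcup_{\nu_B\ge1}C_1\nu_B^{1/2}B$. By \eqref{energy}, $|\Omega|\lesssim\mathcal E/h$.

\begin{lema}\label{llight}
Let $g=g^p$, or $g=g^{p-1}$ if $p\ge1$. For every tube $B$ of type $(p,j,\sigma)$,
$$
\sum_{k\ge2j+p}\sqrt k\int|g_{k,j,\sigma}|^2W_B\lesssim h|B|.
$$
\end{lema}

\begin{proof}
Let $g=g^p$, and let $B'$ run over the tubes of the same type as $B$. The spectrum of $\phi_{B'}$ lies in $|\zeta|\le2^{p+j}/100\le2^{k-j}/100$. Hence
$$
g_{k,j,\sigma}=\sum_{B'}\chi_{j,\sigma}(D)\gamma_k(D)\big(\phi_{B'}P_{k,j,\sigma}(\psi_{B'}g_k)\big).
$$
If $m,m'$ index $B,B'$, the term for $B'$ has $L^2(W_B)$ norm
$$\lesssim(1+|m-m'|)^{-5}\|P_{k,j,\sigma}(\psi_{B'}g_k)\|_2.$$
No $B'$ is heavy, so Minkowski's inequality gives the claim. For $g=g^{p-1}$, apply this to a tube of type $(p-1,j,\sigma)$ containing the center of $B$.
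\end{proof}

The waves that were removed stay essentially inside $\Omega$ for the relevant times.

\begin{lema}\label{lbad}
Let $b^p_k=\gamma_k(D)(f_k-g_k^p)$. Then
$$
\sum_{p\ge0}\int_{\R^2\setminus\Omega}\mathcal Q_p\Big(\sum_{k\ge p}b_k^p\Big)\lesssim\mathcal E.
$$
\end{lema}

\begin{proof}
Fix $q\le p\le k$ and $j$ with $k\ge2j+q$. Let $|t|\le2^{1-p}$ and put
$$\eta=2^{-(k-2j-q)-(p-q)}.$$
For a tube $B$ of type $(q,j,\sigma)$ with $\nu_B\ge1$, let $v_B=e^{it|D|}\gamma_k(D)(\psi_BF_{B,k})$. We claim that for every $S$
\begin{equation}\label{stail}
\|v_B\|_{L^2(\R^2\setminus\mu B)}\lesssim(\eta/\mu)^S\|F_{B,k}\|_2,\qquad\mu\ge C_1/2.
\end{equation}

Let $\alpha=\min(1,c\mu2^{(p-q)/2-j})$, where $c$ is small and $cC_1$ is large. If $\alpha<1$, insert a smooth Fourier cutoff to $|\vartheta-\sigma|\le\alpha$. By \eqref{ftail}, the error is acceptable in \eqref{stail}. In either case we are left with a multiplier $e^{it|\xi|}a(\xi)$, where $a$ is smooth at scale $2^k$ along $e_\sigma$ and at scale $2^k\alpha$ along $e_\sigma^\perp$. On its support, the derivatives of $t|\xi|$ in these two directions are $O(2^{-q})$ and $O(2^{-p}\alpha)=O(c\mu2^{-q-j})$.

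A point outside $\mu B$ is separated from $B$ either by $\gtrsim\mu2^{-q}$ along $e_\sigma$ or by $\gtrsim\mu2^{-q-j}$ along $e^\perp_\sigma$. Integrate by parts in the corresponding frequency variable and use Plancherel's theorem in the other one. We gain arbitrary powers of $\mu2^{k-q}$ and of $\mu\alpha2^{k-q-j}$, respectively. Both quantities are $\gtrsim\mu\eta^{-1/2}$, because
$$2^{k-q-j}=(2^{k-2j-q}\,2^{k-q})^{1/2}\ge\eta^{-1/2}.$$
This proves \eqref{stail}.

Let $u_B=(1-\rho_B)v_B$, where $\rho_B$ is a smooth bump equal to $1$ on $\frac12C_1\nu_B^{1/2}B$ and supported in $C_1\nu_B^{1/2}B$. Then $u_B=v_B$ off $\Omega$, and $\|u_B\|_2\lesssim(\eta/\nu_B)^S\|F_{B,k}\|_2$. For two tubes with the same $q,j$, let $r=r(B,B')\ge1$ be the least number such that $|\sigma-\sigma'|\le r2^{-j}$ and $rB\cap rB'\ne\emptyset$. Multiplication by $\rho_B$ preserves rapid Fourier decay at scale $2^{k-j}$. So \eqref{ftail} and \eqref{stail} give
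$$|\langle u_B,u_{B'}\rangle|\lesssim r^{-S}\|F_{B,k}\|_2\|F_{B',k}\|_2.$$
Taking the geometric mean with the norm bounds and using \eqref{energy}, we obtain
$$
|\langle u_B,u_{B'}\rangle|\lesssim\eta^2\,r(B,B')^{-10}(e_{B,k}e_{B',k})^{1/2}.
$$
There are $O(r^4)$ tubes $B'$ with $r(B,B')\le r$. By Schur's test, the sum over all tubes with given $q,j$ satisfies $\|\sum_Bu_B\|_2^2\lesssim\eta^2\sum_Be_{B,k}$. The numbers $\eta$ have bounded sums over $(q,j)$ for fixed $(p,k)$, and over $p$ for fixed $(k,q,j)$. Hence
\begin{equation}\label{diag}
\sum_p\sum_{k\ge p}\ \sup_{|t|\le2^{1-p}}\|e^{it|D|}b_k^p\|^2_{L^2(\R^2\setminus\Omega)}\lesssim\sum_{B,k}e_{B,k}\le\mathcal E.
\end{equation}

Finally, majorize the time cutoff in $\mathcal Q_p$ by a smooth one supported in $|t|\le2^{1-p}$, and expand the square. The terms with $|k-k'|\le4$ are controlled by \eqref{diag}. For the others, the function
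$$t\mapsto\langle e^{it|D|}b^p_k,e^{it|D|}b^p_{k'}\rangle_{L^2(\R^2\setminus\Omega)}$$
is bounded by $4\|f_k\|_2\|f_{k'}\|_2$, and its spectrum is at distance $\gtrsim2^{\max(k,k')}$ from the origin. Its smooth average is thus $O(2^{p-k}2^{p-k'}\|f_k\|_2\|f_{k'}\|_2)$. These bounds add up to $O(\mathcal E)$.
\end{proof}

\subsection*{The remaining waves}
Fix a nonzero, even, nonnegative $\beta\in C_c^\infty(-1,1)$, and put
$$G^p_{k,r}=\beta(2^{-p}|D|-r)\gamma_k(D)g_k^p,\qquad r\in\R.$$
For each $r$ only $O(1)$ of these functions with $k\ge p$ are nonzero. Since $\hat\beta\gtrsim1$ on $[-1,1]$, Plancherel's theorem in time gives
\begin{equation}\label{Zp}
\mathcal Q_p\Big(\sum_{k\ge p}\gamma_k(D)g_k^p\Big)\lesssim Z_p:=\sum_{k\ge p}\int_\R|G^p_{k,r}|^2dr.
\end{equation}

\begin{lema}\label{lbi}
There is a Schwartz function $\omega\ge0$, with $\int\omega=1$ and spectrum in $|\zeta|\le1/100$, such that $\|Z_p\|_2\lesssim\|S_p\|_2$, where
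$$
S_p=\sum_{k\ge p}\int_\R|G^p_{k,r}|^2*\omega_{R_k}\,dr,\qquad R_k=2^{(k+p)/2},\quad\omega_R=R^2\omega(R\,\cdot).
$$
\end{lema}

\begin{proof}
Split $G=G^p_{k,r}$ into pieces $G_m=\pi(D/R_k-m)G$, $m\in\Z^2$, by a smooth partition of unity. Split $G'=G^p_{k',r'}$ in the same way at scale $R_{k'}$. Suppose that $\xi,\xi'$ lie in the spectra of $G,G'$ and that $\xi+\xi'=\zeta$ is given. Then $|\xi|,|\xi'|\le|\zeta|$ are known up to $O(2^p)$, and
$$
2|\zeta||\xi|\cos\angle(\xi,\zeta)=|\zeta|^2+|\xi|^2-|\xi'|^2.
$$
Thus the unsigned angle is known up to $O(2^{(p-k)/2})$, and $\xi$ lies in one of $O(1)$ discs of radius $R_k$. The same applies to $\xi'$. So the spectra of the products $G_mG'_{m'}$ have bounded overlap, and
$$
\int|GG'|^2\lesssim\int\sum_m|G_m|^2\sum_{m'}|G'_{m'}|^2.
$$

With $R=R_k$ we have $G_m(x)=\int R^2\check\pi(Ry)e^{iRm\cdot y}G(x-y)\,dy$. Split this integral over squares of side $2\pi/R$ and apply Bessel's inequality on each. This gives $\sum_m|G_m|^2\lesssim|G|^2*\omega_R$, where $\omega$ is a fixed step function of rapid decay. Replacing each step by a translate of a nonnegative band-limited Schwartz majorant, and normalizing, we get $\omega$ as stated. It remains to sum in $k,k'$ and integrate in $r,r'$.
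\end{proof}

The following estimate is the core of the proof.

\begin{lema}\label{lmain}
We have $\sum_{p\ge0}\|S_p\|_2^2\lesssim h\,\mathcal E$.
\end{lema}

\begin{proof}
For a symbol $\kappa$, let $\mathcal B_\kappa F$ be the function with Fourier transform
$$
(2\pi)^{-2}\int\kappa(\xi,\zeta)\hat F(\xi)\overline{\hat F(\xi-\zeta)}\,d\xi,
$$
so that $\mathcal B_1F=|F|^2$. Then $S_p=\sum_{k\ge p}\mathcal B_{\kappa_{k,p}}(\gamma_k(D)g^p_k)$, where
$$
\kappa_{k,p}(\xi,\zeta)=\hat\omega(\zeta/R_k)\,b\big(2^{-p}(|\xi|-|\xi-\zeta|)\big),\qquad b=\beta*\beta.
$$

Fix a type $(p,j,\sigma)$ and an admissible $k$, and use the variables
$$z=A\zeta,\qquad y=2^j(\vartheta(\xi)-\sigma).$$
Call $\kappa$ \emph{adapted} if it vanishes for $|z|>6$ and has uniformly bounded derivatives in $(2^{-k}|\xi|,y,z)$, for $\xi$ near $\supp(\chi_{j,\sigma}\gamma_k)$. After a cutoff in $\xi$, such a symbol gives, for $F=g_{k,j,\sigma}$,
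$$\mathcal B_\kappa F(x)=\iint\mathcal K(u,v)F(x-u-v)\overline{F(x-u)}\,du\,dv.$$
Here $|\mathcal K|$ is bounded by a product of rapidly decreasing $L^1$-normalized bumps. The bump in $u$ has the dimensions of a tube, and the bump in $v$ has dimensions $2^{-k}\times2^{j-k}$. Therefore, for $x$ in a tube $B$ of the given type,
\begin{equation}\label{adap}
|\mathcal B_\kappa g_{k,j,\sigma}(x)|\lesssim\frac1{|B|}\int|g_{k,j,\sigma}|^2W_B,\qquad\|\mathcal B_\kappa g_{k,j,\sigma}\|_1\lesssim\|g_{k,j,\sigma}\|_2^2.
\end{equation}
Let $\varrho(z)$ be smooth, equal to $1$ for $|z|\le5$ and to $0$ for $|z|\ge6$.

\smallskip\noindent\textit{Step 1: the frequencies $|\zeta|\le2^p$.}
For the type $(p,0,0)$ the symbols $\varrho(z)\kappa_{k,p}$, $k\ge p$, are adapted. By \eqref{adap} and Lemma \ref{llight}, the function $\varrho(AD)S_p$ has $L^\infty$ norm $\lesssim h(1+p)^{-1/2}$ and $L^1$ norm $\lesssim\sum_{k\ge p}\|f_k\|_2^2$. Its squared $L^2$ norms add up to
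$$
\lesssim h\sum_k\|f_k\|_2^2\sum_{p\le k}(1+p)^{-1/2}\lesssim h\mathcal E.
$$

\smallskip\noindent\textit{Step 2: localization in angle.}
Let $j\ge1$ and $2^{j-1}<2^{-p}|\zeta|\le2^j$. Suppose that $\xi\in\supp\gamma_k$ and $\kappa_{k,p}(\xi,\zeta)\ne0$. The support of $\hat\omega$ forces $k\ge2j+p+10$. Since
$$\big||\xi|-|\xi-\zeta|-\zeta\cdot e_{\vartheta(\xi)}\big|\le|\zeta|^2/(2|\xi|),$$
the support of $b$ then forces $2^{-p}|\zeta\cdot e_{\vartheta(\xi)}|\le3$. Hence $\zeta$ belongs to one of the sets
$$
D_{p,j,\sigma}=\{\zeta:2^{j-1}<2^{-p}|\zeta|\le2^j,\ 2^{-p}|\zeta\cdot e_\sigma|\le4\},\qquad\sigma\in\Theta_j.
$$
On such a set $1/2\le|z|\le5$. The contributing $\xi$ satisfy $|\sin(\vartheta(\xi)-\sigma)|\le14\cdot2^{-j}$, so $\chi_{j,\sigma}=1$ at both $\xi$ and $\xi-\zeta$. Thus on $D_{p,j,\sigma}$ the Fourier transform of $S_p$ agrees with that of
$$\sum_{k\ge2j+p+10}\mathcal B_{\varrho\kappa_{k,p}}\,g^p_{k,j,\sigma}.$$

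Write $\varrho\kappa_{k,p}=\kappa^0+\kappa^1_k$, where
$$
\kappa^0=\varrho(z)\,b(2^{-p}\zeta\cdot e_{\vartheta(\xi)})=\varrho(z)\,b\big(z_1\cos(2^{-j}y)+z_22^j\sin(2^{-j}y)\big).
$$
For $|z|\le6$ we have $|\zeta|\lesssim2^{p+j}$. Consequently $\zeta/R_k$ is $O(2^{-(k-2j-p)/2})$, and the second order Taylor remainder $2^{-p}(|\xi|-|\xi-\zeta|-\zeta\cdot e_{\vartheta(\xi)})$ is $O(2^{-(k-2j-p)})$. The same bounds hold for all derivatives in the rescaled variables. Since $\hat\omega(0)=1$, the symbol $2^{(k-2j-p)/2}\kappa_k^1$ is adapted.

As in Step 1, we bound squared $L^2$ norms by products of $L^\infty$ and $L^1$ norms. The terms containing $\kappa^1_k$, summed over $p,j,\sigma$, contribute
$$
\lesssim h\sum_k\|f_k\|_2^2\sum_{2j+p\le k}(2j+p)^{-1/2}\,2^{-(k-2j-p)/2}\lesssim h\mathcal E.
$$

For $|y|\le200$ expand $\kappa^0=\sum_{\nu\in\Z}c_\nu(z)e^{i\nu y/100}$, with coefficients decaying rapidly in $\nu$, uniformly in $j$ and $z$. It suffices to treat one $\nu$, with bounds that grow polynomially in $\nu$. From now on we suppress such factors. Put $\chi^\nu_{j,\sigma}=e^{i\nu y/100}\chi_{j,\sigma}$ and
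\begin{align*}
\Gamma_{k,j,\sigma}(F,F')&=\chi^\nu_{j,\sigma}(D)\gamma_k(D)F\cdot\overline{\chi_{j,\sigma}(D)\gamma_k(D)F'},\\
Y_{p,j,\sigma}&=\sum_{k\ge2j+p+10}\Gamma_{k,j,\sigma}(g^p_k,g^p_k).
\end{align*}
It remains to prove that
\begin{equation}\label{rest}
\sum_{j\ge1}\sum_{\sigma\in\Theta_j}\sum_{p\ge0}\int_{D_{p,j,\sigma}}|\hat Y_{p,j,\sigma}|^2\lesssim h\mathcal E.
\end{equation}
Notice that $\Gamma_{k,j,\sigma}$ does not depend on $p$.

\smallskip\noindent\textit{Step 3: telescoping.}
Take a smooth radial nonincreasing $\Phi\ge0$, supported in $|z|\le6$, with $\Phi(z)-\Phi(2z)\ge1$ for $1/2\le|z|\le5$. Fix $j,\sigma$ and omit them from the notation. Let $\Phi_p(\zeta)=\Phi(A_{p,j,\sigma}\zeta)$, $p\ge-1$. Since $Y_p=0$ for large $p$, summation by parts gives
\begin{align*}
\sum_{p\ge0}\int_{D_p}|\hat Y_p|^2&\le\sum_{p\ge0}\int(\Phi_p-\Phi_{p-1})|\hat Y_p|^2\le\sum_{p\ge1}\int\Phi_{p-1}\big(|\hat Y_{p-1}|^2-|\hat Y_p|^2\big)\\
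&=(2\pi)^2\sum_{p\ge1}\operatorname{Re}\int m_p\,(Y_{p-1}-Y_p),
\end{align*}
where $\overline{m_p}=\Phi_{p-1}(D)(Y_{p-1}+Y_p)$. The spectrum of $m_p=m_{p,j,\sigma}$ lies in $|\zeta|\lesssim2^{p+j}$. By \eqref{adap} and Lemma \ref{llight},
\begin{equation}\label{mp}
\|m_{p,j,\sigma}\|_\infty\lesssim h(2j+p)^{-1/2}.
\end{equation}
With $k_0=2j+p+9$ we have
\begin{multline}\label{diff}
Y_{p-1}-Y_p=\Gamma_{k_0}(g_{k_0}^{p-1},g_{k_0}^{p-1})\\
+\sum_{k>k_0}\Big(\Gamma_k(g_k^{p-1}-g_k^p,\,g_k^{p-1})+\Gamma_k(g_k^p,\,g_k^{p-1}-g_k^p)\Big).
\end{multline}
Summed over $\sigma$, the first term contributes $\lesssim hk_0^{-1/2}\|f_{k_0}\|_2^2$. Each value of $k_0$ arises from at most $k_0$ pairs $(j,p)$, so the total is $O(h\mathcal E)$.

\smallskip\noindent\textit{Step 4: the cost of one removal.}
The difference $g_k^{p-1}-g_k^p$ is the sum of the functions $\psi_BF_k$ over the steps at scale $p$. Fix one such step, with $B$ of type $(p,j',\sigma')$, and let $g$ be $g^{p-1}$ or $g^p$. Put
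$$
n_k=\sum_{\theta\in\Theta_{j'}}(1+2^{j'}|\theta-\sigma'|)^{-10}\|g_{k,j',\theta}\|_{L^2(W_B)}.
$$
If $B'$ has type $(p,j',\theta)$ and contains the center of $B$, then $W_B\lesssim(1+2^{j'}|\theta-\sigma'|)^{10}W_{B'}$. Lemma \ref{llight} and Minkowski's inequality therefore give
\begin{equation}\label{nk}
\sum_{k\ge2j'+p}\sqrt k\,n_k^2\lesssim h|B|.
\end{equation}
We claim that, whenever $k\ge2j+p$ and $k\ge2j'+p$,
\begin{equation}\label{cross}
\Big|\sum_{\sigma\in\Theta_j}\int m_{p,j,\sigma}\,\Gamma_{k,j,\sigma}(\psi_BF_k,g_k)\Big|\lesssim hj^{-1/2}\|F_k\|_2\,n_k.
\end{equation}

The two conditions on $k$ imply $j+j'+p\le k$. For $F,F'$ with spectra in $\supp\gamma_k$, consider the form
$$
\Lambda(F,F')=\sum_\sigma\int m_{p,j,\sigma}\,\chi^\nu_{j,\sigma}(D)F\cdot\overline{\chi_{j,\sigma}(D)F'}.
$$
Since $2^{j-k}\le2^{-p-j'}$, Lemma \ref{lort} applies with $\rho=2^{j-k}$ to the weights $W_B^{\pm1}$, once the multipliers are cut off smoothly near $\supp\gamma_k$. Together with \eqref{mp}, it yields
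$$
|\Lambda(F,F')|\lesssim hj^{-1/2}\|F\|_{L^2(1/W_B)}\|F'\|_{L^2(W_B)}.
$$
Decompose $F=\gamma_k(D)(\psi_BF_k)$ and $F'=\gamma_k(D)g_k$ by a smooth angular partition of unity $\pi_\theta$, $\theta\in\Theta_{j'}$, with $\pi_\theta$ supported in $|\vartheta-\theta|\le2^{-j'}$. The functions $m_{p,j,\sigma}$ have frequencies $O(2^{p+j})=O(2^{k-j'})$. Hence only pairs with $|\theta-\theta'|\lesssim2^{-j'}$ contribute to $\Lambda$. By Lemma \ref{lort} with $\rho=2^{j'-k}$,
$$
\|\pi_{\theta'}(D)F'\|_{L^2(W_B)}\lesssim\|g_{k,j',\theta'}\|_{L^2(W_B)},\qquad\|\pi_\theta(D)F\|_{L^2(W_B^{-2})}\lesssim\|F_k\|_2.
$$
Combining the second bound with \eqref{ftail} by the Cauchy--Schwarz inequality, we get
$$
\|\pi_\theta(D)F\|_{L^2(1/W_B)}\lesssim(1+2^{j'}|\theta-\sigma'|)^{-10}\|F_k\|_2.
$$
This proves \eqref{cross}. The same proof applies with the two arguments of $\Gamma$ interchanged.

The numbers $n_k$ do not depend on $j$, and $\sum_{j\le k}j^{-1/2}\lesssim\sqrt k$. Sum \eqref{cross} over $j$ and $k$, and use \eqref{nk} and \eqref{heavy}. The total contribution of our step to the sum in \eqref{diff} is
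$$
\lesssim h\sum_k\sqrt k\,\|F_k\|_2\,n_k\lesssim h\Big(\sum_k\sqrt k\,\|F_k\|_2^2\Big)^{1/2}(h|B|)^{1/2}\le h\sum_k\sqrt k\,\|F_k\|_2^2.
$$
By \eqref{energy}, the sum over all steps is $O(h\mathcal E)$. This proves \eqref{rest} and the lemma.
\end{proof}

\subsection*{Proof of Theorem \ref{tweak}}
For each $p$ write
$$
f=\sum_{k<p}f_k+\sum_{k\ge p}b^p_k+\sum_{k\ge p}\gamma_k(D)g_k^p.
$$
By \eqref{low} and \eqref{Zp},
$$
\sup_p\mathcal Q_pf\lesssim(Mf)^2+\sum_p\mathcal Q_p\Big(\sum_{k\ge p}b_k^p\Big)+\Big(\sum_pZ_p^2\Big)^{1/2}.
$$
The first two terms have integral $O(\mathcal E)$ off $\Omega$, by the maximal theorem and Lemma \ref{lbad}. The last term has squared $L^2$ norm $O(h\mathcal E)$, by Lemmas \ref{lbi} and \ref{lmain}. Since $|\Omega|\lesssim\mathcal E/h$, Chebyshev's inequality gives \eqref{goal}. \qed

\begin{remark}
In any dimension, \eqref{low} and Plancherel's theorem give
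$$\|\M f\|_2^2\lesssim\|f\|_2^2+\sum_{p\ge0}\|f-\Psi(2^{-p}D)f\|_2^2\lesssim\int|\hat f|^2\log(2+|\xi|)\,d\xi.$$
This is the sufficient condition quoted in the Introduction. We expect $1-1/n$ to be the right power of the logarithm for every $n$, but Lemma \ref{lbi} and Step 2 above are specific to the plane.
\end{remark}

\begin{remark}
As in \eqref{Zp}, the time mean over $(0,T)$ is dominated by $\int|\beta(T|D|-r)f|^2dr$, which measures the energy of $f$ at a point in annuli of width $1/T$. On the line this quantity is $O(M(|f|^2))$, uniformly in $T$. By Theorem \ref{tdiv}, for $n\ge2$ its supremum in $T$ can be infinite almost everywhere. This does not decide whether the spherical partial sums of an $L^2$ function converge almost everywhere.
\end{remark}

\section{Operators with positive Bessel parameter}\label{sec:bessel}

The classical asymptotics of Bessel functions \cite{Wat} give, uniformly in $0\le\lambda\le1/2$, that $\varphi^\lambda(r)=1+O(r^2)$ and
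\begin{equation}\label{asy}
\varphi^\lambda(r)=c_\lambda r^{-\lambda}\cos(r-\pi\lambda/2)+O(r^{-1}),\qquad r\ge1/2,
\end{equation}
where $c_\lambda=2^\lambda\pi^{-1/2}\Gamma(\lambda+1/2)\simeq1$.

\subsection*{Proof of Theorem \ref{tbes}}
For the upper bound it is enough to consider means over $[T/2,T]$ with $T\in2^\Z$. Let $R=\lceil1/\lambda\rceil$, and for $m\in\Z$ put
$$
T_m=2^{-mR},\qquad f^{(m)}=(T_m|D|)^{-\lambda}\mathbf 1_{\{T_m|D|\ge1\}}f.
$$
If $T_{m+1}<T\le T_m$ and $T/2\le t\le T$, then
$$
U_t^\lambda f=\Psi(TD)f+c_\lambda(t/T_m)^{-\lambda}\cos(t|D|-\pi\lambda/2)\big(1-\Psi(TD)\big)f^{(m)}+\mathcal R_tf.
$$
Here $(t/T_m)^{-\lambda}\lesssim1$, and the multiplier of $\mathcal R_t$ is $O(\min(T|\xi|,(T|\xi|)^{-1}))$. By Plancherel's theorem, the quadratic means of $\mathcal R_tf$ are square summable over $T$ in $L^2$, with sum $O(\|f\|_2^2)$. By \eqref{low}, the terms containing $\Psi(TD)$ are $O(Mf+Mf^{(m)})$.

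To what is left we apply Theorem \ref{tweak}, rescaled by $T_m$, and we add the measures of the level sets over $m$. The resulting weight is
$$
\sum_{m:\,T_m|\xi|\ge1}(T_m|\xi|)^{-2\lambda}\big(\log(2+T_m|\xi|)\big)^{1/2}\lesssim\sum_{l\ge0}4^{-l}\sqrt{(l+1)R}\lesssim\lambda^{-1/2}.
$$
Thus $\alpha^2|\{\M^\lambda f>\alpha\}|\lesssim\lambda^{-1/2}\|f\|_2^2$ in the plane.

For the lower bound we may assume that $\lambda$ is small, since $\M^\lambda f\ge|f|$ for Schwartz $f$. Take the largest even $K$ with $\log N\le1/\lambda$. Let $f$ be given by Proposition \ref{pwave} with $\phi=-\pi\lambda/2$, and put $F=(|D|/N)^\lambda f$. Then $\|F\|_2\lesssim1$. For $N^{-1/2}\le t\le1$, \eqref{asy} gives
$$
\big\|U_t^\lambda F-c_\lambda(tN)^{-\lambda}\cos(t|D|-\pi\lambda/2)f\big\|_2\lesssim N^{-1/2},
$$
and $(tN)^{-\lambda}\ge e^{-1}$. The scales in Proposition \ref{pwave} are at least $N^{-1/10}$, so both this error and the times $t<N^{-1/2}$ are negligible. Hence $\M^\lambda F\gtrsim\sqrt L$ on a set of measure $\gtrsim1$. By \eqref{LN}, $\sqrt L\simeq\lambda^{-(n-1)/2n}$. \qed

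\end{document}
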